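# Sub-Riemannian Selberg trace formulae and determinants for semisimple groups of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin proved a Selberg trace formula and a determinant formula for the sub-Laplacian on twisted compact quotients of SL(2,ℝ). We extend both to all connected semisimple groups of noncompact type with finite centre, allowing torsion, non-abelian twists and arbitrary homogeneous fibres. For SL(2,ℝ) we also invert the trace formula: over every closed hyperbolic surface and for almost every twist, the spectrum determines the quotient up to reversing the twist.

## 1. Introduction

Baudoin [Ba] computed the heat trace of the sub-Laplacian on quotients of SL(2,ℝ) by torsion-free cocompact lattices, twisted by a character. Each closed geodesic of the base surface contributes with a theta-series weight. He deduced that the zeta determinant is a factor depending on the base, times a product over closed geodesics.

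To my knowledge this is the best previous result for quotients of noncompact semisimple groups. Bauer, Han and Yang [BHY] have since treated compact Lie groups. Rumin [Ru] has Selberg-type formulae on CR Seifert manifolds, for alternating sums of heat traces in which most of the spectrum cancels.

This paper proves the following.

- **Theorem 1:** the trace formula in every dimension and rank.
- **Theorem 2:** the determinant formula in every rank, with an absolutely convergent geometric side.
- **Theorem 3:** in rank one, its expression through values of Selberg zeta functions.
- **Theorem 4:** a converse to Baudoin's trace formula.

As in [Ba], we decompose along the fibres. For a single K-type we use Bismut's formula for orbital integrals [Bi]. The main work is to sum over all K-types. In the trace formula, the growth of this sum exactly cancels the Gaussian in Bismut's integral. For the determinant we need estimates that are summable simultaneously over K-types, conjugacy classes and time.

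## 2. Results

### Setting

Let $G$ be a connected semisimple Lie group with finite centre and no compact factors. Let $K$ be a maximal compact subgroup, with Cartan decomposition $\mathfrak g=\mathfrak p\oplus\mathfrak k$. Then $[\mathfrak p,\mathfrak p]=\mathfrak k$, and $\mathfrak k$ acts faithfully on $\mathfrak p$.

Fix an invariant form that is positive on $\mathfrak p$ and negative on $\mathfrak k$. It gives norms on both spaces and a metric on $X=G/K$. Put $n=\dim X$. Compact groups carry Haar probability measure, and $dg=dx\,dk$. The sub-Laplacian is
$$\mathcal L=\sum_i X_i^2,\qquad (X_i)\text{ an orthonormal basis of }\mathfrak p .$$

Let $\Gamma\subset G$ be a cocompact lattice, $H\subset K$ a closed subgroup, and $\chi:\Gamma\to N_K(H)/H$ a homomorphism. Let $P$ be the quotient of $G/H$ by the action
$$\gamma\cdot gH=\gamma g\,\chi(\gamma)^{-1}H,$$
and let $M=\Gamma\backslash X$. Both may be orbifolds. Since $\mathcal L$ commutes with left $G$-translations and right $K$-translations, it induces an operator $\mathcal L_P$ on $P$.

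Examples include $\Gamma\backslash G$, unit tangent bundles of hyperbolic manifolds, and Sasakian circle bundles over Hermitian locally symmetric spaces.

For $(\tau,V_\tau)\in\widehat K$ with highest weight $\lambda$ and dimension $d_\tau$, put
$$c_\tau=|\lambda+\rho_{\mathfrak k}|^2-|\rho_{\mathfrak k}|^2,\qquad b_\tau=\sqrt{c_\tau+|\rho_{\mathfrak g}|^2},\qquad m_\tau(w)=\operatorname{tr}\big(\tau(w)^{-1}|_{V_\tau^H}\big).$$
Here $\rho_{\mathfrak k},\rho_{\mathfrak g}$ are the half-sums of positive roots of $\mathfrak k_{\mathbb C},\mathfrak g_{\mathbb C}$. Baudoin's theta series is replaced by
$$\Theta_t(w,z)=\sum_{\tau\in\widehat K}e^{-tc_\tau}m_\tau(w)\operatorname{tr}\tau(z),\qquad w\in N_K(H)/H,\quad z\in K_{\mathbb C}.$$

### Data of a conjugacy class

Each $\gamma\in\Gamma$ is conjugate in $G$ to some $e^ak$ with $a\in\mathfrak p$, $k\in K$ and $\operatorname{Ad}(k)a=a$. The following definitions use this representative. Put $\ell_\gamma=|a|$.

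Let $\mathfrak g_0=\mathfrak p_0\oplus\mathfrak k_0$ be the centralizer of $a$. Let $G_\gamma$ be the centralizer of $\gamma$, with Lie algebra $\mathfrak p_\gamma\oplus\mathfrak k_\gamma$ of dimension $n_\gamma$. Put $\mathfrak p_1=\mathfrak p_0\ominus\mathfrak p_\gamma$ and $\mathfrak k_1=\mathfrak k_0\ominus\mathfrak k_\gamma$.

Normalize Haar measure on $G_\gamma$ by the Riemannian measure on $G_\gamma/(G_\gamma\cap K)$ and the probability measure on $G_\gamma\cap K$. Put $v_\gamma=\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)$, where $\Gamma_\gamma$ is the centralizer in $\Gamma$.

For an $\operatorname{ad}Y$-stable space $E$, let $\widehat A_E(Y)=\prod\frac{y/2}{\sinh(y/2)}$, the product running over the positive eigenvalues $y$ of $i\operatorname{ad}Y$ on $E_{\mathbb C}$. Bismut's function of $Y\in\mathfrak k_\gamma$ is
$$J_\gamma(Y)=\frac{\widehat A_{\mathfrak p_\gamma}(Y)/\widehat A_{\mathfrak k_\gamma}(Y)}{|\det(1-\operatorname{Ad}\gamma)_{\mathfrak g/\mathfrak g_0}|^{1/2}}
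\left[\frac{\det(1-\operatorname{Ad}(ke^{iY}))_{\mathfrak k_1}}{\det(1-\operatorname{Ad}k)_{\mathfrak p_1\oplus\mathfrak k_1}\,\det(1-\operatorname{Ad}(ke^{iY}))_{\mathfrak p_1}}\right]^{1/2}.$$
The square root is the continuous one that is positive at $Y=0$. Set
$$O_\tau(\gamma,t)=\frac{e^{-tb_\tau^2}}{(4\pi t)^{n_\gamma/2}}\int_{\mathfrak k_\gamma}J_\gamma(Y)\operatorname{tr}\tau(ke^{iY})\,e^{-(\ell_\gamma^2+|Y|^2)/4t}\,dY. \tag{1}$$

### The trace formula

**Theorem 1.** For all $G,H,\Gamma,\chi$ as above and all $t>0$,
$$\operatorname{Tr}e^{t\mathcal L_P}=\sum_{[\gamma]}\frac{v_\gamma\, e^{-t|\rho_{\mathfrak g}|^2-\ell_\gamma^2/4t}}{(4\pi t)^{n_\gamma/2}}\int_{\mathfrak k_\gamma}J_\gamma(Y)\,\Theta_t\big(\chi(\gamma),ke^{iY}\big)\,e^{-|Y|^2/4t}\,dY .$$
The sum runs over the conjugacy classes of $\Gamma$. Every integral converges absolutely, every term is positive, and the series converges.

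Take $G=\mathrm{SL}(2,\mathbb R)$, curvature $-1$, $H=1$ and $\Gamma$ torsion-free. Then $c_\tau=m^2/4$ with $m\in\mathbb Z$, and $|\rho_{\mathfrak g}|^2=1/4$. For $\gamma\ne1$ we have $k=\pm I$, $\mathfrak k_\gamma=0$ and $J_\gamma=1/(2\sinh(\ell_\gamma/2))$, and $v_\gamma$ is the primitive length. These give Baudoin's hyperbolic terms. His identity term is recovered in §5.

### The determinant

Suppose $f(t)$ decays exponentially at infinity and has an asymptotic expansion in powers of $t^{1/2}$ at $0$. Define, by meromorphic continuation,
$$\mathcal D[f]=-\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}f(t)\,dt .$$
Thus $\log\det'(-\mathcal L_P)=\mathcal D[\operatorname{Tr}e^{t\mathcal L_P}-1]$. With $\mathsf K_\nu$ the modified Bessel function, put
$$\Phi_d(b,r)=\int_0^\infty\frac{e^{-b^2t-r^2/4t}}{(4\pi t)^{d/2}}\frac{dt}t=2\Big(\frac b{2\pi r}\Big)^{d/2}\mathsf K_{d/2}(br).$$
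For $\gamma$ of infinite order, put
$$W_\tau(\gamma)=\int_{\mathfrak k_\gamma}J_\gamma(Y)\operatorname{tr}\tau(ke^{iY})\,\Phi_{n_\gamma}\Big(b_\tau,\sqrt{\ell_\gamma^2+|Y|^2}\Big)\,dY .$$
For $\gamma$ of finite order, put $C(\gamma,w)=\mathcal D\big[\sum_{\tau\neq1}m_\tau(w)O_\tau(\gamma,\cdot)\big]$. This constant does not otherwise depend on $\Gamma$. Write $C_{G,H}=C(1,1)$.

**Theorem 2.** Suppose $\Gamma$ acts freely on $G/H$. Then the constants $C(\gamma,\chi(\gamma))$ are defined, and
$$\log\frac{\det'(-\mathcal L_P)}{\det'\Delta_M}=\sum_{[\gamma]\ \text{finite order}}v_\gamma\, C(\gamma,\chi(\gamma))-\sum_{\tau\ne1}\ \sum_{[\gamma]\ \text{infinite order}}v_\gamma\, m_\tau(\chi(\gamma))\,W_\tau(\gamma).$$
The first sum is finite and the double series converges absolutely.

If $\Gamma$ is torsion-free, the first sum is $C_{G,H}\operatorname{vol}M$. If moreover the systole satisfies $\operatorname{sys}M\ge1$, then
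$$\left|\frac1{\operatorname{vol}M}\log\frac{\det'(-\mathcal L_P)}{\det'\Delta_M}-C_{G,H}\right|\le Ce^{-\eta\operatorname{sys}M}, \tag{2}$$
with $C,\eta>0$ independent of $\Gamma$ and $\chi$.

Estimate (2) requires no spectral gap for $M$.

### Rank one

Suppose $X$ has rank one. We may take all the vectors $a$ on one ray of $\mathfrak p$. Let $K_0\subset K$ be the centralizer of that ray. Let $A_\gamma$ be the restriction of $\operatorname{Ad}(e^ak)$ to the sum of the negative eigenspaces of $\operatorname{ad}a$, and define $\rho_0$ by $|\det A_\gamma|=e^{-2\rho_0\ell_\gamma}$.

For $\sigma\in\widehat K_0$, with Casimir eigenvalue $c_\sigma$, consider the Selberg zeta function
$$Z(s;\tau,\sigma)=\prod_{[\gamma]\text{ primitive}}\ \prod_{j\ge0}\det\Big(1-e^{-s\ell_\gamma}\,\tau(\chi(\gamma))^{-1}|_{V_\tau^H}\otimes\sigma(k)\otimes\operatorname{Sym}^jA_\gamma\Big).$$
It converges absolutely for $\operatorname{Re}s>2\rho_0$; see [BO].

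**Theorem 3.** If $X$ has rank one and $\Gamma$ is torsion-free, then
$$\det{}'(-\mathcal L_P)=e^{C_{G,H}\operatorname{vol}M}\,\det{}'\Delta_M\prod_{\tau\ne1}\ \prod_{\sigma\subset\tau|_{K_0}}Z\Big(\rho_0+\sqrt{\rho_0^2+c_\tau-c_\sigma}\,;\tau,\sigma\Big)^{[\tau:\sigma]}.$$
Every evaluation point exceeds $2\rho_0$.

For SL(2,ℝ) the points are Baudoin's $(1+\sqrt{1+m^2})/2$. In this form, his formula needs neither the value $\zeta_M(-1/2)$ nor the Fredholm determinant.

### A converse

Write $P^{\Gamma,\chi}$ for $P$ when $G=\mathrm{SL}(2,\mathbb R)$, $H=1$, the curvature is $-1$ and $\Gamma$ is torsion-free. Here we regard $\chi$ as a character $\Gamma\to\mathbb R/2\pi\mathbb Z$.

**Theorem 4.** For every such $\Gamma$ and almost every $\chi$, the following holds. A quotient $P^{\Gamma',\chi'}$ has the same sub-Laplacian spectrum as $P^{\Gamma,\chi}$ if and only if it is isometric to $P^{\Gamma,\chi}$ or $P^{\Gamma,-\chi}$. In that case the base surfaces are isometric.

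The Laplace spectrum determines a generic hyperbolic surface [Wo], but not every one [Vi]. Theorem 4 applies to every surface. For related isospectral examples see [GKSW].

## 3. Estimates uniform in the K-type

Let $p_t(g^{-1}g')$ be the kernel of $e^{t\mathcal L}$ on $G$. The functions $p_t$ are smooth, strictly positive probability densities and form a convolution semigroup [VSC]. They are invariant under conjugation by $K$. Define
$$q_t^\tau(g)=\int_Kp_t(gk^{-1})\,\tau(k)\,dk\in\operatorname{End}V_\tau .$$
Then
$$q^\tau_t(k_1gk_2)=\tau(k_1)q^\tau_t(g)\tau(k_2),\qquad q^\tau_{t+s}=q^\tau_t*q^\tau_s,\qquad p_t=\sum_\tau d_\tau\operatorname{tr}q_t^\tau. \tag{3}$$
The last identity is Peter–Weyl inversion.

Sections of $G\times_KV_\tau$ are functions $f:G\to V_\tau$ with $f(gk)=\tau(k)^{-1}f(g)$. On them $-\mathcal L$ acts as the Bochner Laplacian $\Delta_\tau$, whose heat kernel is $q^\tau_t$.

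Write $|g|=d(K,gK)$, and let $\|\cdot\|$ be the operator norm. Positivity of $p_t$ and heat kernel comparison in nonpositive curvature [DGM] give
$$\|q_t^\tau(g)\|\le q_t^1(g)\le(4\pi t)^{-n/2}e^{-|g|^2/4t}. \tag{4}$$
Below, the constants $c,C>0$ may change from line to line. They never depend on $\tau$.

**Lemma 5.** For all $\tau$, $g$ and $t>0$,
$$\|q_t^\tau(g)\|\le Ct^{-n/2}\exp\big(-ct\sqrt{c_\tau}-c|g|^2/t\big).$$

*Proof.* We first show that $\Delta_\tau\ge c\sqrt{c_\tau}$. For $\varphi\in C_c^\infty(G)$ and $i\ne j$,
$$|\langle[X_i,X_j]\varphi,\varphi\rangle|\le2\|X_i\varphi\|_2\|X_j\varphi\|_2\le\langle-\mathcal L\varphi,\varphi\rangle .$$
Since $[\mathfrak p,\mathfrak p]=\mathfrak k$, it follows that $|\langle Z\varphi,\varphi\rangle|\le C\langle-\mathcal L\varphi,\varphi\rangle$ for all unit vectors $Z\in\mathfrak k$.

For an orthonormal basis $(Z_j)$ of $\mathfrak k$ we have $-\sum\tau(Z_j)^2=c_\tau$. So some $\tau(Z_j)$ has a unit eigenvector $v$ with eigenvalue $i\mu$, where $\mu^2\ge c_\tau/\dim\mathfrak k$.

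For a compactly supported smooth section $f$, put $\varphi=\langle f(\cdot),v\rangle$. Then $Z_j\varphi=-i\mu\varphi$, and Schur orthogonality gives
$$\|\varphi\|_2^2=\|f\|_2^2/d_\tau,\qquad\langle-\mathcal L\varphi,\varphi\rangle=\langle\Delta_\tau f,f\rangle/d_\tau .$$
Hence $|\mu|\,\|f\|_2^2\le C\langle\Delta_\tau f,f\rangle$. Such sections form a core, so $\Delta_\tau\ge c\sqrt{c_\tau}$.

By (4), the operator $e^{-t\Delta_\tau/4}$ has norm at most $q^1_{t/2}(1)^{1/2}$, both from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Splitting $t=t/4+t/2+t/4$ gives
$$\|q^\tau_t(g)\|\le Ct^{-n/2}e^{-ct\sqrt{c_\tau}}.$$
Take the geometric mean of this bound and (4). ∎

**Lemma 6.** There are $\eta,\delta>0$ such that, for all $\tau\ne1$ and $t>0$,
$$\int_G\|q_t^\tau(g)\|\,e^{\eta|g|}\,dg\le Ce^{-\delta t}.$$

*Proof.* We use Doeblin's minorization argument along the fibres. Let $\psi(g)=\min_{k\in K}p_1(gk)>0$. Since $\int_K\tau(k)\,dk=0$,
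$$q_1^\tau(g)=\int_K\big(p_1(gk^{-1})-\psi(g)\big)\tau(k)\,dk .$$
Therefore $\|q_1^\tau(g)\|\le q^1_1(g)-\psi(g)$. The right side is independent of $\tau$ and has integral less than $1$. By (4) and dominated convergence, its integral against $e^{\eta|g|}$ is still less than $1$ for small $\eta>0$.

The weighted $L^1$ norm is submultiplicative under convolution. By (4), the weighted norm of $q^\tau_s$ is bounded uniformly for $0<s\le1$. The semigroup property finishes the proof. ∎

For $x=gK$ and $r\ge0$, put
$$U_t(x,r)=\sum_{\tau\ne1}d_\tau^2\sum_{\gamma\in\Gamma:\ d(x,\gamma x)\ge r}\|q^\tau_t(g^{-1}\gamma g)\| .$$

**Lemma 7.** With $N=n/2+\dim K$,
$$U_t(x,r)\le Ct^{-N}e^{-cr^2/t}\quad(t\le1),\qquad U_t(x,r)\le Ce^{-\delta t-\eta r}\quad(t\ge1).$$
The first bound also holds with $\tau=1$ included. The constants are uniform over torsion-free $\Gamma$ with systole at least $1$.

*Proof.* Volume packing gives $\#\{\gamma:d(y,\gamma x)\le R\}\le Ce^{CR}$ for all $x,y\in X$, with the stated uniformity. Weyl's law on $K$ gives $\sum_\tau d_\tau^2e^{-ct\sqrt{c_\tau}}\le Ct^{-\dim K}$ for $t\le1$. The first bound now follows from Lemma 5.

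For $t\ge1$, write $q^\tau_t=q^\tau_{t-1/2}*q^\tau_{1/2}$. The triangle inequality gives
$$\sum_\gamma e^{\eta d(x,\gamma x)}\|q_t^\tau(g^{-1}\gamma g)\|\le\Big(\int_G\|q^\tau_{t-1/2}(g')\|e^{\eta|g'|}dg'\Big)\,\sup_{g'\in G}\sum_\gamma e^{\eta|g'\gamma g|}\|q^\tau_{1/2}(g'\gamma g)\| .$$
The first factor is at most $Ce^{-\delta t}$ by Lemma 6. The second is at most $Ce^{-c\sqrt{c_\tau}}$ by Lemma 5 and the orbit count. Multiply by $d_\tau^2$ and sum over $\tau\neq1$. ∎

## 4. Proof of Theorem 1

We use the following result.

**Bismut's formula** ([Bi, Theorem 6.1.1]; see also [BS, §2]). *Let $G$ be a connected real reductive group, $\gamma\in G$ semisimple and $\tau\in\widehat K$. The heat kernel $q^\tau_t$ of the Bochner Laplacian satisfies*
$$\int_{G_\gamma\backslash G}\operatorname{tr}q_t^\tau(g^{-1}\gamma g)\,dg=O_\tau(\gamma,t). \tag{5}$$

To compare conventions: Bismut's operator is $\frac12(\Delta_\tau-b_\tau^2)$, his time is $2t$, his $k^{-1}$ is our $k$, and his $Y$ is our $-Y$.

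**Step 1: unfolding.** The heat kernel on $G/H$ is $P_t(gH,g'H)=\int_Hp_t(g^{-1}g'h)\,dh$. Choose $0\le\omega\in C_c(X)$ with $\sum_\gamma\omega(\gamma x)=1$, and pull it back to $G/H$. Periodization gives
$$\operatorname{Tr}e^{t\mathcal L_P}=\int_{G/H}\omega(y)\sum_{\gamma\in\Gamma}P_t(y,\gamma\cdot y)\,dy. \tag{6}$$

We average over the fibre above $x=gK$. Put $z=g^{-1}\gamma g$, and let $w\in K$ represent $\chi(\gamma)$. By (3) and Schur's lemma,
$$\int_K\int_Hp_t(k^{-1}zkw^{-1}h)\,dh\,dk=\sum_\tau m_\tau(\chi(\gamma))\operatorname{tr}q^\tau_t(z).$$
Each summand is bounded by $d_\tau^2\|q_t^\tau(z)\|$. By (4) and Lemma 7, we may rearrange all sums and integrals.

The function $m_\tau\circ\chi$ is a class function on $\Gamma$. Selberg's unfolding and (5) give
$$\int_X\omega(x)\sum_{\gamma'\in[\gamma]}\operatorname{tr}q_t^\tau(g^{-1}\gamma'g)\,dx=v_\gamma O_\tau(\gamma,t). \tag{7}$$
Therefore
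$$\operatorname{Tr}e^{t\mathcal L_P}=\sum_{[\gamma]}v_\gamma T_\gamma(t),\qquad T_\gamma(t)=\sum_\tau m_\tau(\chi(\gamma))\,O_\tau(\gamma,t). \tag{8}$$
The term $v_\gamma T_\gamma$ is the contribution of $[\gamma]$ to (6), so it is positive. It remains to move the sum over $\tau$ inside the integral (1).

**Step 2: the growth of $J_\gamma$.** Let $r_E(Y)$ be half the sum of the positive eigenvalues of $i\operatorname{ad}Y$ on $E_{\mathbb C}$. Then
$$e^{-r_E(Y)}\le\widehat A_E(Y)\le C(1+|Y|)^{\dim E}e^{-r_E(Y)}.$$
On $E=\mathfrak p_1$ or $\mathfrak k_1$, the map $\operatorname{Ad}k$ commutes with $\operatorname{ad}Y$ and has no eigenvalue $1$. For fixed $\zeta\ne1$ on the unit circle, $|1-\zeta e^y|\asymp\max(1,e^y)$ for $y\in\mathbb R$. Hence $|\det(1-\operatorname{Ad}(ke^{iY}))_E|\asymp e^{2r_E(Y)}$, and so
$$|J_\gamma(Y)|\le C_\gamma(1+|Y|)^n\,e^{r_{\mathfrak k_0}(Y)-r_{\mathfrak p_0}(Y)}.$$

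The map $\operatorname{ad}a$ is an isomorphism $\mathfrak p\ominus\mathfrak p_0\to\mathfrak k\ominus\mathfrak k_0$ that commutes with $\operatorname{ad}Y$. Thus $r_{\mathfrak k_0}-r_{\mathfrak p_0}=r_{\mathfrak k}-r_{\mathfrak p}$. Since $\mathfrak k$ acts faithfully on $\mathfrak p$, we have $r_{\mathfrak p}(Y)\ge c|Y|$.

Let $Y^+$ be the dominant $K$-conjugate of $-Y$. Then $r_{\mathfrak k}(Y)=\langle\rho_{\mathfrak k},Y^+\rangle$ and $\|\tau(e^{iY})\|=e^{\langle\lambda,Y^+\rangle}$. We obtain
$$|J_\gamma(Y)\operatorname{tr}\tau(ke^{iY})|\le C_\gamma\, d_\tau\, e^{\langle\lambda+\rho_{\mathfrak k},Y^+\rangle-c|Y|}. \tag{9}$$

**Step 3: summation.** Completing the square and using (9) gives
$$\sum_\tau d_\tau e^{-tc_\tau}|J_\gamma(Y)\operatorname{tr}\tau(ke^{iY})|\,e^{-|Y|^2/4t}\le C_\gamma e^{t|\rho_{\mathfrak k}|^2-c|Y|}\sum_\tau d_\tau^2\,e^{-t|\lambda+\rho_{\mathfrak k}-Y^+/2t|^2}.$$
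The dimension $d_\tau$ is a polynomial in the lattice point $\lambda$. So for fixed $t$ the last sum grows at most polynomially in $|Y|$. The right side is therefore integrable, and Fubini's theorem turns (8) into Theorem 1. ∎

## 5. Proof of Theorem 2, and the constant

The terms $\tau=1$ in (8) sum to $\operatorname{Tr}e^{-t\Delta_M}$. Hence
$$\operatorname{Tr}e^{t\mathcal L_P}-\operatorname{Tr}e^{-t\Delta_M}=\sum_{[\gamma]}\sum_{\tau\ne1}v_\gamma m_\tau(\chi(\gamma))O_\tau(\gamma,t). \tag{10}$$
Since $d(x,\gamma x)\ge\ell_\gamma$, formula (7) gives, for every $r\ge0$,
$$\sum_{[\gamma]:\,\ell_\gamma\ge r}\ \sum_{\tau\ne1}v_\gamma d_\tau|O_\tau(\gamma,t)|\le\int_X\omega(x)\,U_t(x,r)\,dx. \tag{11}$$
Taking $r=0$ shows that (10), and each of its partial sums, is $O(e^{-\delta t})$ as $t\to\infty$. In particular $0$ is a simple eigenvalue of $\mathcal L_P$.

**Classes of finite order.** By cocompactness there are finitely many. We check that $T_\gamma-O_1(\gamma,\cdot)$ has an expansion in powers of $t^{1/2}$ at $0$.

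- For $O_1(\gamma,t)$, apply Laplace's method to (1).
- For $\gamma=1$, we have $T_1(t)=P_t(y,y)$. The heat kernel of a sub-Laplacian has such an expansion on the diagonal [BA, CHT].
- For $\gamma\ne1$, we have $T_\gamma=O(t^\infty)$. Indeed, in (6) the terms with $d(x,\gamma'x)\ge1$ are controlled by Lemma 7. Only finitely many other $\gamma'\in[\gamma]$ occur on $\operatorname{supp}\omega$, and they have no fixed points in $G/H$. By hypoellipticity, $P_t=O(t^\infty)$ locally uniformly off the diagonal.

Thus each such class contributes $v_\gamma C(\gamma,\chi(\gamma))$.

**Classes of infinite order.** Their lengths have a positive minimum $r$. Let $f(t)$ be their total contribution to (10). By (11) and Lemma 7, $f$ is exponentially small at both $0$ and $\infty$. Hence $\mathcal D[f]=-\int_0^\infty f\,dt/t$. The same bounds show that this integral can be taken term by term, with an absolutely convergent result.

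Next, $\int_0^\infty O_\tau(\gamma,t)\,dt/t=W_\tau(\gamma)$ by Fubini's theorem. This is justified by (9), because $\Phi_d(b,R)=O(e^{-bR})$ for $R\ge\ell_\gamma$ and $b_\tau\ge|\lambda+\rho_{\mathfrak k}|$. The last inequality follows from Kostant's strange formula (see [BS, §2.3]), which gives
$$\beta:=|\rho_{\mathfrak g}|^2-|\rho_{\mathfrak k}|^2=\tfrac18\sum_{i,j}|[X_i,X_j]|^2>0 .$$

Applying $\mathcal D$ to (10) proves the determinant formula. For (2), take $r=\operatorname{sys}M$ in (11), integrate against $dt/t$, and use Lemma 7 together with $\int_X\omega=\operatorname{vol}M$. ∎

### The identity term for H = 1

Let $T\subset K$ be a maximal torus, with Lie algebra $\mathfrak t$, Weyl group $\mathcal W$ and lattice $\Lambda=\ker(\exp|_{\mathfrak t})$. Let $\varpi$ be the product of the positive roots, regarded as real linear forms on $\mathfrak t$. Let $|K|,|T|$ denote Riemannian volumes, and put $Q=\dim G+\dim K$. For $\nu\in\Lambda$ and $Y\in\mathfrak t$, set
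$$f_\nu(Y)=\frac{|K|^2}{|\mathcal W||T|}e^{i\langle\rho_{\mathfrak k},\nu\rangle}\widehat A_{\mathfrak p}(Y)\,\varpi(Y)\,\varpi(Y-i\nu),\qquad R_\nu(Y)=\sqrt{|\nu|^2+2i\langle\nu,Y\rangle},$$
using the principal square root.

**Proposition 8.** We have
$$p_t(1)=\frac{e^{-\beta t}}{(4\pi t)^{Q/2}}\sum_{\nu\in\Lambda}\int_{\mathfrak t}f_\nu(Y)\,e^{-R_\nu(Y)^2/4t}\,dY. \tag{12}$$
Moreover $C_{G,1}=E_G-E_X$, where $E_X=\mathcal D[q^1_t(1)]$ is the $L^2$ log-determinant density of $X$, and
$$E_G=-\frac{\int_{\mathfrak t}f_0}{(4\pi)^{Q/2}}\,\frac d{ds}\Big|_{s=0}\frac{\beta^{Q/2-s}\,\Gamma(s-Q/2)}{\Gamma(s)}-\sum_{\nu\ne0}\int_{\mathfrak t}f_\nu(Y)\,\Phi_Q\big(\sqrt\beta,R_\nu(Y)\big)\,dY .$$

*Proof.* Let $\Lambda^*$ be the weight lattice of $T$. The function $\Theta_t(1,e^{iY})$ is even in $Y$, and Weyl's character and dimension formulae give
$$\Theta_t(1,e^{iY})=\frac{e^{t|\rho_{\mathfrak k}|^2}\widehat A_{\mathfrak k}(Y)}{\varpi(\rho_{\mathfrak k})\,\varpi(Y)}\sum_{\mu\in\rho_{\mathfrak k}+\Lambda^*}\varpi(\mu)\,e^{-t|\mu|^2+\langle\mu,Y\rangle}.$$
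Apply Poisson summation, using that $\varpi$ is harmonic and that $|K|/|T|=(2\pi)^{\deg\varpi}/\varpi(\rho_{\mathfrak k})$. This gives the classical expression
$$\Theta_t(1,e^{iY})=\frac{|K|\,e^{t|\rho_{\mathfrak k}|^2}\widehat A_{\mathfrak k}(Y)}{(4\pi t)^{\dim K/2}\,\varpi(Y)}\sum_{\nu\in\Lambda}e^{i\langle\rho_{\mathfrak k},\nu\rangle}\varpi(Y-i\nu)\,e^{(|Y|^2-R_\nu(Y)^2)/4t}.$$
Insert it into the identity term of Theorem 1, where $J_1=\widehat A_{\mathfrak p}/\widehat A_{\mathfrak k}$. Weyl's integration formula $\int_{\mathfrak k}F=\frac{|K|}{|\mathcal W||T|}\int_{\mathfrak t}F\varpi^2$ then gives (12).

Finally, $C_{G,1}=\mathcal D[p_t(1)]-\mathcal D[q_t^1(1)]$. We may apply $\mathcal D$ to (12) term by term, because $\operatorname{Re}R_\nu^2=|\nu|^2$, $\beta>0$, and $\|f_\nu\|_{L^1}$ grows polynomially in $\nu$. ∎

For SL(2,ℝ) we have $\Lambda=4\pi\mathbb Z$ and $f_\nu(y)=4\pi\frac{y/2}{\sinh(y/2)}$. Since $\int_{\mathbb R}\frac{y/2}{\sinh(y/2)}e^{-isy}\,dy=\pi^2/\cosh^2(\pi s)$, formula (12) becomes
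$$p_t(1)=\frac{\pi e^{-t/4}}{4t^2}\sum_{j\in\mathbb Z}\frac{e^{-4\pi^2j^2/t}}{\cosh^2(2\pi^2j/t)}.$$
This is Baudoin's identity term divided by $\operatorname{vol}M$.

## 6. Proof of Theorem 3

Let $\gamma\ne1$. The centralizer of $a$ is $G_0=K_0\times\exp(\mathbb Ra)$. The function $J_\gamma$ for $G$ is the corresponding function for $G_0$ divided by
$$|\det(1-\operatorname{Ad}\gamma)_{\mathfrak g/\mathfrak g_0}|^{1/2}=e^{\rho_0\ell_\gamma}\det(1-A_\gamma).$$

For $G_0$ and $\sigma\in\widehat K_0$, expression (1) equals $\operatorname{tr}\sigma(k)\,(4\pi t)^{-1/2}e^{-\ell_\gamma^2/4t}$. If $n=2$, this is immediate, since $\mathfrak k_0=0$. If $n\ge3$, then $K/K_0=S^{n-1}$ is simply connected, so $G_0$ is connected. The claim is then (5) for $G_0$, whose symmetric space is a line.

Decompose $\tau|_{K_0}$ and use $|\rho_{\mathfrak g}|^2=\rho_0^2+|\rho_{\mathfrak k_0}|^2$. We recover the familiar rank-one orbital integral
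$$O_\tau(\gamma,t)=\sum_\sigma[\tau:\sigma]\,\frac{\operatorname{tr}\sigma(k)\,e^{-\rho_0\ell_\gamma}}{\det(1-A_\gamma)}\,\frac{e^{-t(\rho_0^2+c_\tau-c_\sigma)-\ell_\gamma^2/4t}}{\sqrt{4\pi t}}. \tag{13}$$

We claim that $c_\tau>c_\sigma$ when $\tau\ne1$. On the $\sigma$-component of $V_\tau$,
$$c_\tau-c_\sigma=-\sum\tau(Z_j)^2,$$
where $(Z_j)$ is an orthonormal basis of $\mathfrak k\ominus\mathfrak k_0$. If this vanishes, the subalgebra $\mathfrak s$ generated by $\mathfrak k\ominus\mathfrak k_0$ kills a nonzero vector.

Since $\mathfrak k_0$ normalizes $\mathfrak s$, the subalgebra $\mathfrak s$ is an ideal of $\mathfrak k$. So $\mathfrak s^\perp$ is an ideal contained in $\mathfrak k_0$. It kills $\operatorname{Ad}(K)a$, which spans $\mathfrak p$, so $\mathfrak s^\perp=0$. Hence $\tau$ is trivial, which proves the claim.

Put $s_{\tau\sigma}=\rho_0+\sqrt{\rho_0^2+c_\tau-c_\sigma}>2\rho_0$. If $\gamma$ is the $r$-th power of a primitive element, then $v_\gamma=\ell_\gamma/r$. Since $\Phi_1(b,\ell)=e^{-b\ell}/\ell$, formula (13) gives
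$$v_\gamma W_\tau(\gamma)=\sum_\sigma[\tau:\sigma]\,\frac{\operatorname{tr}\sigma(k)\,e^{-s_{\tau\sigma}\ell_\gamma}}{r\det(1-A_\gamma)}.$$
Expand $\det(1-A_\gamma)^{-1}=\sum_j\operatorname{tr}\operatorname{Sym}^jA_\gamma$, and sum over $r$ and the primitive classes. This yields
$$-\sum_{[\gamma]\ne1}v_\gamma m_\tau(\chi(\gamma))W_\tau(\gamma)=\sum_\sigma[\tau:\sigma]\log Z(s_{\tau\sigma};\tau,\sigma).$$
Now apply Theorem 2. ∎

## 7. Proof of Theorem 4

Let $\kappa(\gamma)$ be $0$ or $\pi$ according as $\operatorname{tr}\gamma$ is positive or negative, and put $u_\gamma=\ell_\gamma/2$. Define a positive measure on $\mathbb R^2$ by
$$\mu=\sum_{[\gamma]\ne1}\frac{v_\gamma}{\sinh u_\gamma}\sum_{x\in\chi(\gamma)+\kappa(\gamma)+2\pi\mathbb Z}\delta_{(u_\gamma,x)} .$$
Replacing $\gamma$ by $\gamma^{-1}$ shows that $\mu$ is symmetric under $x\mapsto-x$. Poisson summation turns the trace formula into
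$$\operatorname{Tr}e^{t\mathcal L_P}=\operatorname{vol}(M)\,p_t(1)+\frac{e^{-t/4}}{2t}\int e^{-(u^2+x^2)/t}\,d\mu(u,x). \tag{14}$$
The characters $\chi$ and $-\chi$ give the same $\mu$. This proves the "if" direction.

For the converse, let $\mathsf g$ be the genus of $M$ and let $h:\Gamma\to\mathbb Z^{2\mathsf g}$ be the abelianization. Write $\chi=h\cdot\xi$ with $\xi\in\mathbb R^{2\mathsf g}$.

Let $F\subset\mathbb R$ be the countable field generated by $\pi$ and all $u_\gamma$, $\gamma\in\Gamma$. Let $\mathcal R$ be the countable ring of real-analytic functions of $z\in\mathbb R^{2\mathsf g}$ generated by $F[z]$ and the functions $\cosh\sqrt q$, $q\in F[z]$. We assume:

> No nonzero element of $\mathcal R$ vanishes at $\xi$.

This excludes only a null set. It allows us to identify $F[\xi]$ with the polynomial ring $F[z]$.

Let $(\Gamma',\chi')$ be isospectral to $(\Gamma,\chi)$, with surface $M'$ and measure $\mu'$. Letting $t\to0$ in (14) shows that $M'$ has genus $\mathsf g$. By uniqueness of Laplace transforms, $\mu$ and $\mu'$ have the same push-forward under $u^2+x^2$. We first separate $u$ from $x$.

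**Step 1: every atom $(u',x')$ of $\mu'$ has $x'\in F[\xi]$ and $u'^2\in F$.**

Both $u'^2+x'^2$ and $u'^2+(x'+2\pi)^2$ are atoms of the common push-forward, so they lie in $F[\xi]$. Subtracting gives $x'\in F[\xi]$, and then $u'^2\in F[\xi]$. Thus for each $a\in\Gamma'\setminus\{1\}$ we can write $u_a^2=q_a(\xi)$ with $q_a\in F[z]$.

Suppose some $q_a$ is nonconstant. Choose $b\in\Gamma'$ whose axis crosses that of $a$, at an angle $\vartheta\in(0,\pi)$. Then
$$\cosh u_{ab^{\pm1}}=\cosh u_a\cosh u_b\pm\cos\vartheta\,\sinh u_a\sinh u_b .$$
Consider the real algebraic germs at $\xi$
$$f_1=\sqrt{q_a}+\sqrt{q_b},\quad f_2=\sqrt{q_a}-\sqrt{q_b},\quad f_3=\sqrt{q_{ab}},\quad f_4=\sqrt{q_{ab^{-1}}}.$$
At $\xi$ they satisfy
$$\cosh f_2<\cosh f_3<\cosh f_1, \tag{15}$$
$$\cosh f_1+\cosh f_2=\cosh f_3+\cosh f_4. \tag{16}$$
The left side of (16) is $2\cosh\sqrt{q_a}\cosh\sqrt{q_b}$, so both sides belong to $\mathcal R$. Hence (16) holds identically.

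Write $f\equiv f'$ if $f-f'$ is constant. Exponentials of pairwise incongruent algebraic germs are linearly independent, by the functional Lindemann–Weierstrass theorem [Ax]. So (16), written in exponentials, holds separately in each congruence class. No cancellation occurs within a class, because all terms are positive. There are two cases.

- If $f_1\not\equiv\pm f_2$, comparing classes shows that $\cosh f_3$ equals $\cosh f_1$ or $\cosh f_2$.
- Otherwise $f_1$ and $f_2$ are both nonconstant, since $q_a$ is. After changing signs, all four germs are congruent. Then $e^{\pm f_1}+e^{\pm f_2}=e^{\pm f_3}+e^{\pm f_4}$ for each sign. So the pairs $\{e^{f_1},e^{f_2}\}$ and $\{e^{f_3},e^{f_4}\}$ have the same sum and product, and they coincide.

Both cases contradict (15).

**Step 2: lengths match in every nonzero homology class.**

Suppose two atoms, each of $\mu$ or $\mu'$, satisfy $u^2+x^2=u'^2+x'^2$ with $x\notin F$. By Step 1, $(x-x')(x+x')\in F$. One factor is a nonconstant polynomial in $\xi$, so the other vanishes. Thus $(u',x')=(u,\pm x)$. Both measures are symmetric in $x$, so
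$$\mu=\mu'\quad\text{on }\{x\notin F\}. \tag{17}$$

Consequently $\chi'(\gamma')\in h'(\gamma')\cdot\xi+F$ for a unique $h'(\gamma')\in\mathbb Z^{2\mathsf g}$. The map $h'$ is a homomorphism, and it is onto by (17). Since the genera agree, it identifies $H_1(M',\mathbb Z)$ with $\mathbb Z^{2\mathsf g}$.

By (17), the character $\varepsilon=\chi'-h'\cdot\xi$ takes values in $\{0,\pi\}$ outside $\ker h'$. The complement of $\ker h'$ generates $\Gamma'$, so this holds everywhere. Replace each $\gamma'$ by $e^{i\varepsilon(\gamma')}\gamma'$, and $\chi'$ by $h'\cdot\xi$. This leaves the action on $G$ unchanged.

Now (17) has the following meaning. For each length, trace sign and nonzero homology class, the sum of $v_\gamma$ over the corresponding conjugacy classes is the same for $\Gamma$ and $\Gamma'$.

**Step 3: the theta divisors match.**

The idea of recovering a Riemann surface from its family of twisted spectra, through Torelli's theorem, appears in Fay's work [Fa]. Here we use spinors.

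The lift $\Gamma\subset\mathrm{SL}(2,\mathbb R)$ defines a square root $S$ of the canonical bundle of $M$, associated with a K-type of weight one. For $\theta\in\operatorname{Hom}(\mathbb Z^{2\mathsf g},U(1))$, let $E_\theta$ be the flat line bundle given by $\theta\circ h$. Define $S'$ and $E'_\theta$ on $M'$ in the same way.

By (7) and (13), the Bochner Laplacian on $S\otimes E_\theta$ has heat trace
$$\operatorname{vol}(M)\,q_t^\tau(1)+\frac{e^{-t/2}}{4\sqrt{\pi t}}\sum_{[\gamma]\ne1}\frac{v_\gamma\,e^{i\kappa(\gamma)}\,\theta(h(\gamma))}{\sinh u_\gamma}\,e^{-u_\gamma^2/t}.$$
By Step 2, the difference of these traces for $M$ and $M'$ is independent of $\theta$.

This Laplacian equals $2\bar\partial^*\bar\partial+\frac12$. Multiplying the traces by $e^{t/2}$ and letting $t\to\infty$ shows that
$$\dim H^0(M,S\otimes E_\theta)-\dim H^0(M',S'\otimes E'_\theta)$$
is independent of $\theta$. The bundles have degree $\mathsf g-1$, so both dimensions vanish for generic $\theta$. The difference is therefore zero.

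Hence the isomorphism of real tori $\Psi:\operatorname{Pic}^0M\to\operatorname{Pic}^0M'$, $E_\theta\mapsto E_\theta'$, carries the theta divisor
$$D_S=\{E:H^0(M,S\otimes E)\neq0\}$$
onto $D_{S'}$.

**Step 4: Torelli's theorem.**

Identify the real cotangent spaces at the origin by $\Psi$, and call their complex structures $I$ and $I'$. At a point where both divisors are smooth, the common conormal plane is invariant under $I$ and $I'$. The Gauss map of a Jacobian theta divisor is dominant [BL, §4.4]. So $v\wedge Iv\wedge I'v=0$ on a nonempty open set, and hence for all $v$.

Thus $I'v=c(v)v$, where $c(v)\in\mathbb C$ acts through $I$. Since $\mathsf g\ge2$, additivity of $I'$ forces $c$ to be constant. Therefore $I'=\pm I$.

If $I'=-I$, conjugate $(\Gamma',\chi')$ by $\operatorname{diag}(1,-1)$. This automorphism of $G$ preserves the sub-Riemannian structure and reverses the complex structure of $M'$. So we may assume that $\Psi$ is an isomorphism of principally polarized abelian varieties.

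By the strong Torelli theorem [Mi, Theorem 12.1], $\Psi=\pm f^*$ for a biholomorphism $f:M'\to M$. After a conjugation in $G$, the groups $\Gamma$ and $\Gamma'$ then have the same image in PSL(2,ℝ), and $h'=\pm h$.

By Serre duality, $D_S$ is symmetric, so $D_{S'}=D_S$. No nonzero translation preserves a principal theta divisor, so $S'=S$. The sign character by which the two lifts differ is therefore trivial. Thus $\Gamma'=\Gamma$ and $\chi'=\pm\chi$. ∎
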